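\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Yt}{\widetilde Y}
\newcommand{\Ct}{\widetilde C}
\newcommand{\Ht}{\widetilde H}
\newcommand{\Zs}{Z^{\rm sm}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\dd}{{\rm d}}
\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{irem}{Remark}

\begin{document}
\title[Spectrum of cones via Euler characteristics]{Spectrum of cones of projective hypersurfaces\\via Euler characteristics}
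\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung, Saito, and Yoon gave two formulas for the spectrum of the cone over a projective hypersurface whose reduction has isolated singularities. The first assumes constant multiplicities. The second allows any multiplicities on a plane curve with semi-weighted-homogeneous singularities. We give short proofs of both. For the first we follow an Euler characteristic of logarithmic forms as one parameter moves from $0$ to $1$, and the Thom--Sebastiani theorem is not needed. For the second we count monomials in two charts, with no vanishing theorem and no $\mu$-constant deformation.
\end{abstract}
\maketitle

\part*{Introduction}
\noindent
Let $f$ be a homogeneous polynomial of degree $d$ with divisor $Z\subset Y:=\PP^n$, and let $\Sp_f(t)=\sum_\al n_{f,\al}t^\al$ be its spectrum at the origin, see Section~\ref{S1}. Write $Z'$ for the reduction of $Z$, and $f'$, $d'$ for its equation and degree. Throughout, $Z'$ has finitely many singular points $p_j$. Their spectral numbers, repeated according to multiplicity, are denoted by $\al_{j,l}$. Put
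$$M(\be):=\#\{(j,l)\mid\be-1\le\al_{j,l}<\be\},\qquad\sum_i\ga_it^i:=(t+\dots+t^{d'-1})^{n+1}.$$
Our purpose is to give simpler proofs of the two main theorems of Jung, Saito, and Yoon \cite{JSY}. Here is the first.

\begin{ithm}[{\cite[Theorem 1]{JSY}}]\label{T1}
Every integer $i\in[1,(n+1)d'-1]$ satisfies
\begin{equation}\label{1}
n_{f',\frac i{d'}}=\ga_i-M\bigl(\tfrac i{d'}\bigr).
\end{equation}
If $f=f'^{\,m}$, then for all integers $i\in[1,d']$, $l\in[0,m-1]$, $q\in[0,n]$,
\begin{equation}\label{2}
n_{f,\frac id+\frac lm+q}=\begin{cases}n_{f',\frac i{d'}+q}+(-1)^n&\text{if }i=d',\ q=n,\ l\ne m-1,\\ n_{f',\frac i{d'}+q}&\text{otherwise.}\end{cases}
\end{equation}
\end{ithm}

The hypothesis of \eqref{2} is no restriction when $n>2$, since two components of $Z'$ would meet in infinitely many singular points.

For the second theorem let $n=2$. Write $Z=\sum_ka_kC_k$ with $C_k$ irreducible of degree $d'_k$. Suppose that each $(Z',p_j)$ is \emph{semi-weighted-homogeneous}: for some local coordinates $u,v$ with coprime positive integer weights $w_j,w'_j$, the part of lowest weight of a local equation is reduced. Call this lowest weight $d_j$. At an ordinary double point we take $w_j=w'_j=1$. For the $l$-th branch of $(Z',p_j)$, let $d_{j,l}$ be the lowest weight in its equation and $a_{j,l}$ its multiplicity in $Z$. For integers $i\in[1,d]$ and $b$, put
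$$\begin{aligned}
\iota_i&:=i-\textstyle\sum_kd'_k\bigl(\lceil a_ki/d\rceil-1\bigr),\\
\ga_{j,i}&:=\textstyle\sum_l\bigl(a_{j,l}i/d-\lceil a_{j,l}i/d\rceil+1\bigr)d_{j,l}\in(0,d_j],\\
N_j(b)&:=\#\{(m_1,m_2)\in\Z_{>0}^2\mid w_jm_1+w'_jm_2\le b\},
\end{aligned}$$
and $\binom b2:=b(b-1)/2$.

\begin{ithm}[{\cite[Theorem 2]{JSY}}]\label{T2}
In this situation every integer $i\in[1,d]$ satisfies
\begin{equation}\label{3}
\begin{aligned}
n_{f,\frac id}&=\tbinom{\iota_i-1}2-\textstyle\sum_jN_j\bigl(\lceil\ga_{j,i}\rceil-1\bigr),\\
n_{f,\frac id+1}&=(d'-3)d'+3-\textstyle\sum_j\bigl(\frac{d_j}{w_j}-1\bigr)\bigl(\frac{d_j}{w'_j}-1\bigr)-n_{f,\frac id}-n_{f,\frac id+2}-\delta_{i,d},\\
n_{f,\frac id+2}&=\tbinom{d'-\iota_i-1}2-\textstyle\sum_jN_j\bigl(d_j-\lceil\ga_{j,i}\rceil\bigr)-\delta_{i,d}.
\end{aligned}
\end{equation}
\end{ithm}

Ordinary double points may be dropped from the first and third sums, as is done in \cite{JSY}, because the arguments of $N_j$ are then at most $1$.

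Both proofs start from a known formula. Let $D$ be the total transform of $Z$ on a resolution, and $E$ its support. Then the $n_{f,\frac id+q}$ are given by the Euler characteristics
$$\chi\bigl(\Om^p(\log E)(-\lceil\al D\rceil)\otimes\OO(k)\bigr)\qquad\text{at}\quad(\al,k)=(i/d,\,i).$$
For Theorem~\ref{T1} we let $\al$ and $k$ \emph{vary independently}. The difference from the smooth case does not depend on $k$, so we may put $k=0$. For small $\al>0$ it is then a difference of ordinary Hodge numbers. As $\al$ grows, each jump is a difference of two local spectral multiplicities, which are exactly those entering and leaving the interval in the definition of $M$. For Theorem~\ref{T2} we note that the relevant sheaves on the weighted blowup are locally spanned by monomials, whatever the equation of the curve is.

\begin{irem}
The proof of \eqref{1} in \cite{JSY} decomposes the filtered $\mathcal D$-module of a cyclic covering of a smoothing. It then rests on the Thom--Sebastiani theorem for the spectrum (see \cite{SS}) and on the symmetry of spectral numbers. One can also obtain \eqref{1} as the boundary case of the Yomdin--Steenbrink formula \cite{St3}, \cite{Sa2}, \cite{GLM} (see \cite[\S1]{JKSY} for a recent account), whose homogeneous case goes back to \cite[\S6]{St3}. None of these results is used here. About the $\al_{j,l}$ we use only the construction that defines them, recalled in Section~\ref{S4}.
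\end{irem}

\begin{irem}
The use of a smoothing for Theorem~\ref{T1} and of the weighted blowup for Theorem~\ref{T2} follows \cite{JSY}, as does the argument for the middle equality of \eqref{3}. For the other two equalities, \cite[\S\S4--5]{JSY} proves a vanishing of higher direct images by formal functions, passes to a finite quotient, transports the result along a $\mu$-constant deformation, and repeats this for the dual local system. Lemma~\ref{L5} replaces all these steps.
\end{irem}

\begin{irem}
Lemma~\ref{L2} is due to Esnault and Viehweg \cite{Es}, \cite[\S3]{EV}, see \cite{ACM} for surfaces with quotient singularities. For formula \eqref{3.1} on a smooth resolution, see \cite[\S1]{BS}. For forms of top degree, the jumps in $\al$ are those of multiplier ideals. Their relation to the spectrum is due to Budur \cite{Bu}, see also \cite{LV} for curves, and Step~3 of Section~\ref{S6} applies the same idea in every degree. Step~2 is the comparison familiar from the semicontinuity of the spectrum \cite{St2}.
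\end{irem}

Part~1 states the classical results on which we rely. The proofs of the theorems occupy Part~2, and Part~3 contains two examples.

\numberwithin{equation}{section}

\part{Preliminaries}
\noindent
This part fixes the conventions and lists everything that is quoted. We write $\zeta_e:=\exp(2\pi\sqrt{-1}/e)$.

\section{Spectrum}\label{S1}
Let $h$ be a germ of a holomorphic function of $N$ variables, with Milnor fiber $F_h$. The cohomology of $F_h$ carries a mixed Hodge structure preserved by the semisimple part $T_s$ of the monodromy $T$, see \cite{St1}, \cite{Sa1}. As in \cite{DS} and \cite{JSY}, $T$ is the inverse of the pullback by the geometric monodromy. The spectrum is defined by
\begin{equation}\label{1.1}
n_{h,\al}:=\sum_k(-1)^{N-1-k}\dim\Gr_F^{\lfloor N-\al\rfloor}\Ht^k(F_h,\C)_\la,\qquad\la=\exp(-2\pi\sqrt{-1}\,\al),
\end{equation}
where the subscript denotes an eigenspace of $T_s$. For an isolated singularity only $k=N-1$ contributes, and $n_{h,\al}$ is the multiplicity of the spectral number $\al$.

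We need two classical values. If $Z$ is reduced and smooth, then by \cite{St1}
\begin{equation}\label{1.2}
n_{f,\frac id}=\ga_i\qquad(i\in\Z).
\end{equation}
In the situation of Theorem~\ref{T2}, the Milnor number of $(Z',p_j)$ is, by \cite[\S12]{AGV},
\begin{equation}\label{1.3}
\mu_j=(d_j/w_j-1)(d_j/w'_j-1).
\end{equation}

\section{Cyclic coverings}\label{S2}
Call a pair $(V,E)$ \emph{toroidal} if it is locally analytically the quotient of $(\C^n,\{y_1\cdots y_r=0\})$ by a finite group of diagonal matrices. For a Weil divisor $G$, define $\Om_V^p(\log E)(G)$ as the direct image from the open set where $V$ and $E$ are smooth. If $V$ is projective, then by \cite[3.2.13]{De} and \cite[\S1]{St1}
\begin{equation}\label{2.1}
\Gr_F^pH^{p+q}(V\setminus E,\C)=H^q\bigl(V,\Om_V^p(\log E)\bigr),
\end{equation}
compatibly with automorphisms of the pair. For smooth $V$ we also use the dual form
\begin{equation}\label{2.2}
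\Gr_F^pH_c^{p+q}(V\setminus E,\C)=H^q\bigl(V,\Om_V^p(\log E)(-E)\bigr).
\end{equation}

Let $L$ be a line bundle on $V$, and let $g$ be a section of $L^e$ whose divisor $D$ has support $E$. For $\al\in\Q$ put
$$\Om^p_\al:=\Om_V^p(\log E)(-\lceil\al D\rceil).$$
Let $\rho:W\to V$ be the normalization of $\{z^e=g\}$ in the total space of $L$ (it may be disconnected). Let $E_W$ be the reduced preimage of $E$, and $\theta$ the automorphism $z\mapsto\zeta_ez$ of $W$.

\begin{lem}\label{L2}
The pair $(W,E_W)$ is toroidal. For $a\in\Z$, the $\zeta_e^{-a}$-eigensheaf of $\theta^*$ on $\rho_*\Om_W^p(\log E_W)$ is $z^{-a}\cdot(\Om^p_{a/e}\otimes L^a)$. If $V$ is smooth and $E$ has normal crossings, then $\Om_W^p(\log E_W)=\rho^*\Om_V^p(\log E)$.
\end{lem}

\begin{proof}
Precede a local chart $\C^n\to V$ by $(y_\nu)\mapsto(y_\nu^e)$. The composite is again a quotient by a finite diagonal group, and it pulls $g$ back to an $e$-th power. It thus factors through each local component of $W$, which is therefore the quotient by a subgroup.

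The other assertions can be checked in codimension one. Off $E$ the covering is unramified, and the eigensections are the $z^{-a}\eta$ with $\eta$ an $L^a$-valued form on $V$. At a general point of $E$ we may assume $g=y_1^m$, and each local component of $W$ is obtained by adjoining a root of $y_1$. So $\dd y_1/y_1,\dd y_2,\dots,\dd y_n$ is a logarithmic frame on both $V$ and $W$. Since $|z|=|y_1|^{m/e}$, the form $z^{-a}\eta$ is logarithmic if and only if the coefficients of $\eta$ have order at least $\lceil am/e\rceil$ in $y_1$.
\end{proof}

\section{Homogeneous case}\label{S3}
For homogeneous $f$, the Milnor cohomology is $H^\bullet(f^{-1}(1))$ with Deligne's mixed Hodge structure, and $T$ is the pullback by $x\mapsto\zeta_d^{-1}x$, see \cite[\S1]{BS}, \cite{DS}. (This does not require $f$ to be reduced. After blowing up the origin, $f$ is locally the $d$-th power of a coordinate along the open part $U:=Y\setminus Z$ of the exceptional divisor. Its nearby cycles there are the direct image of the constant Hodge structure by the covering $f^{-1}(1)\to U$. Restriction to $U$ thus realizes the usual isomorphism $H^\bullet(F_f)\cong H^\bullet(f^{-1}(1))$ as a morphism of mixed Hodge structures.)

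Let $\pi:\Yt\to Y$ be a projective birational morphism which is an isomorphism over $U$. Put $D:=\pi^*Z$ and $E:=D_{\rm red}$, and assume that $(\Yt,E)$ is toroidal. Let $H$ be the pullback of a hyperplane, and let $(k)$ denote the twist by $kH$.

Apply Lemma~\ref{L2} with $L=\OO(H)$, $g=f$, $e=d$. The map $(x,z)\mapsto x/z$ identifies $W\setminus E_W$ with $f^{-1}(1)$, and $\theta^*$ with $T$. So \eqref{1.1} and \eqref{2.1} give, for integers $i\in[1,d]$ and $p\in[0,n]$,
\begin{equation}\label{3.1}
\widehat n_{f,\frac id+n-p}=(-1)^{n-p}\,\chi\bigl(\Yt,\Om^p_{i/d}(i)\bigr).
\end{equation}
Here $\widehat n_{f,\al}:=n_{f,\al}+(-1)^n\delta_{\al,n+1}$ is the number \eqref{1.1} formed with unreduced cohomology.

\section{Isolated singularity case}\label{S4}
Let $s:X\to\Delta$ be a projective morphism from an $n$-dimensional complex manifold onto a disk. Assume that it has finitely many critical points $p_j$, all in the fiber $X_0$. Let $H^k_\infty$ be the limit mixed Hodge structure of the smooth fibers $X_c$. Put $\Phi^k:=\bigoplus_j\Ht^k(F_{s,p_j})$, which vanishes for $k\ne n-1$.

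Take an embedded resolution $\Xt\to X$ of $X_0$, a common multiple $e$ of the multiplicities of $s$ on $\Xt$, and the covering $\rho:W\to\Xt$ given by $z^e=s$. The form $\dd z/z=\dd s/(es)$ is a $\theta$-invariant, nowhere vanishing section of the vector bundle $\Om^1_W(\log E_W)$. Let $\Om^p_{\rm rel}$ be the $p$-th exterior power of the quotient by this section. We then have equivariant exact sequences of vector bundles
\begin{equation}\label{4.1}
0\to\Om^{p-1}_{\rm rel}\xrightarrow{\ \frac{\dd z}z\wedge\ }\Om^p_W(\log E_W)\to\Om^p_{\rm rel}\to0.
\end{equation}
Put $\Rc^p:=\rho_*(\Om^p_{\rm rel}/z\,\Om^p_{\rm rel})$. Steenbrink's construction of the mixed Hodge structures on $H^k_\infty$ and $\Phi^k$ gives the following, see \cite[\S\S2--3]{St1} and also \cite[Chapters 11--12]{PS}.

\smallskip
(A) We have $\Gr_F^pH_\infty^{p+q}=H^q(\Xt,\Rc^p)$, with $T_s$ acting as $\theta^*$. This space has the same dimension as $\Gr_F^pH^{p+q}(X_c)$ for $c\ne0$.

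\smallskip
(B) There is a $T_s$-equivariant exact sequence of mixed Hodge structures
$$\cdots\to H^k(X_0)\to H^k_\infty\to\Phi^k\to H^{k+1}(X_0)\to\cdots,$$
where $T_s$ acts trivially on $H^\bullet(X_0)$.

\smallskip
In particular $(H^k_\infty)_\la=\Phi^k_\la$ for $\la\ne1$, and all spectral numbers lie in $\frac1e\Z$. Let $\nu(\be)$ be the total multiplicity of $\be$ as a spectral number at the points $p_j$. Then \eqref{1.1} reads
\begin{equation}\label{4.2}
\chi(\Rc^p_\la)=(-1)^{n-1-p}\,\nu(\al+n-1-p)
\end{equation}
for $p\in\Z$, $0<\al<1$, and $\la=\exp(-2\pi\sqrt{-1}\,\al)$.

\part{Proof of the main theorems}
\noindent
It remains to evaluate \eqref{3.1}. We use a weighted blowup for Theorem~\ref{T2} and a smooth resolution for Theorem~\ref{T1}. Neither proof depends on the other theorem.

\section{Proof of Theorem~\ref{T2}}\label{S5}
Let $\pi:\Yt\to Y$ be the weighted blowup at all the $p_j$, that is, the normalized blowup of the ideals $(u^{w'_j},v^{w_j})$. Let $E_j$ be the exceptional curves and $\Ct$ the strict transform of $Z'$. Near $p_j$, with the index of the weights omitted, $\Yt$ has two charts. The first is the quotient of $\C^2$ by $(x,y)\mapsto(\zeta_wx,\zeta_w^{-w'}y)$, with
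$$u=x^w,\qquad v=x^{w'}y,$$
and the second is obtained by exchanging the roles of $u$ and $v$. The action is free off the origin. Hence the order of a function along $E_j=\{x=0\}$ is its lowest weight, and $\dd u\wedge\dd v$ has order $w+w'-1$.

Let $h$ be a local equation of $Z'$ with lowest weight part $h_0$. The function $x^{-d_j}h$ restricts on $x=0$ to $h_0(1,y)$, whose roots are simple because $h_0$ is reduced. So $x$ and $x^{-d_j}h$, which are eigenfunctions of the group, are coordinates at each of their common zeros. Thus $(\Yt,E)$ is toroidal, and
\begin{equation}\label{5.1}
\Ct\sim d'H-\textstyle\sum_jd_jE_j,\qquad K_{\Yt}+E\sim-3H+\Ct+\sum_j(w_j+w'_j)E_j.
\end{equation}

\begin{lem}\label{L5}
For all integers $k$ and $b_j$,
$$\chi\bigl(\OO_{\Yt}(kH+\textstyle\sum_jb_jE_j)\bigr)=\tbinom{k+2}2-\sum_j\bigl(N_j(w_j+w'_j-1-b_j)+N_j(b_j)\bigr).$$
\end{lem}

\begin{proof}
The direct images of $\OO(bE_j)$ at $p_j$ can be computed on the algebraic weighted blowup of $\C^2$, by the \v Cech complex of its two affine charts. On their intersection, a basis of sections consists of the Laurent monomials $u^{m_1}v^{m_2}$ with $wm_1+w'm_2\ge-b$. Those with $m_2\ge0$ form a basis on the first chart, and those with $m_1\ge0$ on the second.

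So $H^0$ is spanned by those with $m_1,m_2\ge0$, and has codimension $N_j(w+w'-1-b)$ in $\C[u,v]$. A basis of $H^1$ is given by those with $m_1,m_2<0$, and there are $N_j(b)$ of them. The lemma follows from the Leray spectral sequence and $\chi(\OO_Y(k))=\binom{k+2}2$.
\end{proof}

Put $A:=\sum_k(\lceil a_ki/d\rceil-1)C_k$, a divisor of degree $i-\iota_i$. The coefficients of $\frac idZ-A$ along the $C_k$ lie in $(0,1]$, and its pullback has coefficient $\ga_{j,i}$ along $E_j$. Therefore
$$G:=iH-\lceil\tfrac idD\rceil\sim\iota_iH-\Ct-\textstyle\sum_j\lceil\ga_{j,i}\rceil E_j.$$
By \eqref{5.1},
$$\begin{aligned}
K_{\Yt}+E+G&\sim(\iota_i-3)H+\textstyle\sum_j\bigl(w_j+w'_j-\lceil\ga_{j,i}\rceil\bigr)E_j,\\
G&\sim(\iota_i-d')H+\textstyle\sum_j\bigl(d_j-\lceil\ga_{j,i}\rceil\bigr)E_j.
\end{aligned}$$
By \eqref{3.1} with $p=2$ and $p=0$, the Euler characteristics of these two divisors are $n_{f,\frac id}$ and $n_{f,\frac id+2}+\delta_{i,d}$. Lemma~\ref{L5} now gives the first and third equalities of \eqref{3}. Indeed, $1\le\lceil\ga_{j,i}\rceil\le d_j$, the function $N_j$ vanishes below $w_j+w'_j$, and $\binom{\iota_i-d'+2}2=\binom{d'-\iota_i-1}2$.

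Finally, $\sum_{q=0}^2\widehat n_{f,\frac id+q}$ is the Euler characteristic of one eigenspace of $H^\bullet(f^{-1}(1))$. This eigenspace is the cohomology of a rank one local system on $U$, so the sum equals $\chi(U)=3-\chi(Z')$. The sequence (B) for a general pencil through $Z'$ gives $\chi(Z')=(3-d')d'+\sum_j\mu_j$. With \eqref{1.3} this is the middle equality.\qed

\section{Proof of the first part of Theorem~\ref{T1}}\label{S6}
We may assume $f=f'$, and by \eqref{1.2} that $Z$ is singular. Choose coordinates such that $P:=\{x_0=0\}$ avoids the $p_j$ and is transversal to $Z$. Let $\Delta$ be a disk around $0$ containing no nonzero critical value of the polynomial $f/x_0^d$ on $Y\setminus P$, and put
$$X:=\{f=s\,x_0^d\}\subset Y\times\Delta.$$
Every fiber of $s:X\to\Delta$ meets $P$ transversally in $Z\cap P$. Away from $P$, the projection identifies $X$ with an open subset of $Y$, and $s$ with $f/x_0^d$. So Section~\ref{S4} applies, with $X_0=Z$. Fix a smooth fiber $\Zs$.

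Let $\pi:\Yt\to Y$ be an embedded resolution of $Z$ which is an isomorphism off the $p_j$, and take $\Xt:=X\times_Y\Yt$. Thus $(\Xt,{\rm div}\,s)$ and $(\Yt,D)$ coincide near the fibers over the $p_j$. Let $e$ be a common multiple of $d$ and the multiplicities of $D$.

\begin{prop}\label{P6}
For all integers $p\in[0,n]$ and $k$, and all $\al\in(0,1]\cap\frac1e\Z$,
\begin{equation}\label{6.1}
\chi\bigl(Y,\Om_Y^p(\log\Zs)(k-d)\bigr)-\chi\bigl(\Yt,\Om^p_\al(k)\bigr)=(-1)^{n-p}M(\al+n-p).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the left-hand side is independent of $k$.} Near $P$ we have $\Yt=Y$ and $\lceil\al D\rceil=Z$. Hence
$$\chi\bigl(\Om^p_\al(k)\bigr)-\chi\bigl(\Om^p_\al(k-1)\bigr)=\chi\bigl(\Om^p_Y(\log Z)(k-d)|_P\bigr).$$
By the conormal sequence
$$0\to\Om_P^{p-1}(\log Z\cap P)(-1)\to\Om_Y^p(\log Z)|_P\to\Om_P^p(\log Z\cap P)\to0,$$
this number depends only on $Z\cap P$. The same computation applies to $\Zs$, and $\Zs\cap P=Z\cap P$. So we may put $k=0$ and denote the left-hand side of \eqref{6.1} by $\ep(\al)$.

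\smallskip
\emph{Step 2: the value at $\al=1/e$.} Here $\lceil\al D\rceil=E$. Write $\chi^pH^\bullet:=\sum_q(-1)^q\dim\Gr_F^pH^{p+q}$, which is additive in long exact sequences of mixed Hodge structures. Using \eqref{2.2}, then the sequences of the pairs $(Y,\Zs)$ and $(Y,Z)$, and then (A) and (B), we get
$$\begin{aligned}
\ep(1/e)&=\chi^pH_c^\bullet(Y\setminus\Zs)-\chi^pH_c^\bullet(Y\setminus Z)\\
&=\chi^pH^\bullet(Z)-\chi^pH^\bullet(\Zs)=(-1)^{n-p}\dim\Gr_F^p\Phi^{n-1}.
\end{aligned}$$
By \eqref{1.1} the last dimension is the number of $\al_{j,l}$ in $(n-p-1,n-p]$. As they all lie in $\frac1e\Z$, this is $M(\frac1e+n-p)$.

\smallskip
\emph{Step 3: the passage from $\al$ to $\al':=\al+1/e$.} Let $\al=a/e$ with $0<a<e$, and $\la:=\zeta_e^{-a}$. We have
$$\ep(\al')-\ep(\al)=\chi(\Om^p_\al/\Om^p_{\al'}).$$
Both $\lceil\al D\rceil$ and $\lceil\al'D\rceil$ contain the strict transform of $Z$ with coefficient $1$. So the quotient is supported over the $p_j$, and may be computed on $\Xt$ instead of $\Yt$. There, by Lemma~\ref{L2} with $L$ trivial, the $\la$-eigensheaf of $\rho_*\bigl(\Om^p_W(\log E_W)\otimes\OO_W/(z)\bigr)$ is
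$$z^{-a}\Om^p_\al\big/\bigl(z\cdot z^{-a-1}\Om^p_{\al'}\bigr)\cong\Om^p_\al/\Om^p_{\al'}.$$
Reducing \eqref{4.1} modulo $z$ and taking $\la$-eigensheaves therefore gives an exact sequence
$$0\to\Rc^{p-1}_\la\to\Om^p_\al/\Om^p_{\al'}\to\Rc^p_\la\to0.$$
With $\be:=\al+n-p$, we obtain from \eqref{4.2}
$$(-1)^{n-p}\bigl(\ep(\al')-\ep(\al)\bigr)=\nu(\be)-\nu(\be-1)=M(\be+\tfrac1e)-M(\be).$$
The proposition follows by induction on $a$.
\end{proof}

Now take $(\al,k)=(i/d,i)$ with $i\in[1,d]$. Apply \eqref{3.1} to $Z$, and also to $\Zs$ with $\pi={\rm id}$. The corrections $\widehat n-n$ cancel, and by \eqref{1.2} the equality \eqref{6.1} becomes
$$\ga_{i+(n-p)d}-n_{f,\frac id+n-p}=M\bigl(\tfrac id+n-p\bigr).$$
As $i+(n-p)d$ runs through all integers in $[1,(n+1)d]$, this proves \eqref{1}.\qed

\section{Proof of the second part of Theorem~\ref{T1}}\label{S7}
Use the same resolution for $f$ and $f'$, so that $D=mD'$ with $D':=\pi^*Z'\sim d'H$. Put $a:=i+ld'\in[1,d]$. Then $\frac ad=\frac id+\frac lm$, and
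$$aH-\lceil\tfrac adD\rceil=iH-\lceil\tfrac i{d'}D'\rceil+l(d'H-D')\sim iH-\lceil\tfrac i{d'}D'\rceil.$$
So \eqref{3.1} gives $\widehat n_{f,\frac id+\frac lm+q}=\widehat n_{f',\frac i{d'}+q}$. The index on the right equals $n+1$ exactly when $i=d'$ and $q=n$. The one on the left does so exactly when in addition $l=m-1$. This is \eqref{2}.\qed

\part{Explicit computations}
\noindent
The following examples serve only as checks of the conventions.

\section{Example I}\label{S8}
Let $Z$ be a reduced plane curve whose only singularity is an ordinary cusp, and put $\al:=i/d\in(0,1]$. The weights are $(2,3)$, and $d_1=6$, $\ga_{1,i}=6\al$. The local terms $N_1(\lceil6\al\rceil-1)$ and $N_1(6-\lceil6\al\rceil)$ of Theorem~\ref{T2} equal $1$ for $\al>\frac56$ and for $\al\le\frac16$ respectively, and vanish otherwise. The spectral numbers are $\frac56$ and $\frac76$, so these terms are $M(\al)$ and $M(\al+2)$, as Theorem~\ref{T1} requires.

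\section{Example II}\label{S9}
Let $f=x^2(y^2z-x^3)$, so that $d=5$ and $d'=4$. The curve $Z'$ has a node and a point $p_1$ with weights $(2,3)$, $d_1=8$, and $\mu_1=5$. For $i=1,\dots,5$ we find $\iota_i=1,2,2,3,4$ and $\ga_{1,i}=2,4,4,6,8$. Theorem~\ref{T2} gives
$$\Sp_f(t)=t+t^{6/5}+t^{7/5}+t^{8/5}+t^{9/5}-t^2.$$
This agrees with the decomposition of $f^{-1}(1)$ into the torus $\{y\ne0\}\cong(\C^*)^2$ and five affine lines permuted cyclically by the monodromy.

\end{document}
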